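\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\nn}{\mathfrak{n}}

\title[Growth of derived Schur functors]{The growth of derived Schur functors and of the cohomology of Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We determine the order of growth of the derived functors of Schur functors, at even heights and in each fixed codegree. In particular we prove that, for every prime $p$ and every $i$, the largest dimension of $H^i(\Si_d,\Sp^\lambda)$, as $\Sp^\lambda$ runs over the Specht modules in characteristic $p$, has exact order $(\log d)^i$.
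\end{abstract}

\section{Introduction}

This paper answers, in all degrees and all positive characteristics, a basic question about derived functors of Schur functors and about the cohomology of Specht modules: how large can they be?

Let $\k$ be a field of characteristic $p>0$. Touz\'e \cite{T1} proved that the Dold--Puppe derived functors \cite{DP} of a strict polynomial functor $F$ of degree $d$ are given by iterated Ringel duality:
$$L_{nd-i}F(V;n)\simeq H^i(\Theta^nF)(V)\;.$$
We call $i$ the codegree. For a Schur functor $S_\lambda$ this settles the height $n=1$. At height $2$ one meets the groups $\Ext^i(S^d,S_\lambda)$, which are unknown in general. For $i\le 2p-4$ they are the cohomology groups $H^i(\Si_d,\Sp^\lambda)$ of Specht modules \cite{KN,He}.

Degree $0$ was computed by James \cite[24.4]{Ja}. Degree $1$ was computed by Donkin and Geranios \cite{DG} (for symmetric groups, when $p$ is odd), and their answer grows logarithmically in $d$. In higher degrees there are computations for special shapes, such as those of Raicu and VandeBogert \cite{RV} in the language of stable cohomology on flag varieties. The general bounds for rational cohomology in \cite{B+,BN} depend on the rank of the group, which here can be as large as $d$. For Young modules, Cohen, Hemmer and Nakano \cite{CHN} proved that the cohomology is bounded in each degree. We know of no earlier determination of the growth for Specht modules in any degree $i\ge 2$.

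\subsection*{Main result.}
Specht modules can have dimension about $\sqrt{d!}$, but their cohomology turns out to be very small. We prove that
$$\binom{\lfloor \frac12\log_p d\rfloor-1}{i}\;\le\;\max_{\lambda\vdash d}\,\dim H^i(\Si_d,\Sp^\lambda)\;\le\; C_i\,(1+\log_p d)^i$$
for $d\ge p^2$, where $C_i$ depends only on $i$, and not even on $p$. The same estimate holds for $L_{nd-i}S_\lambda(\k;n)$ at each even height $n$.

The behaviour changes as soon as the argument has dimension $m\ge2$. The largest dimension of $L_{nd-i}S_\lambda(\k^m;n)$ then lies between $\exp(c\log^2d)$ and $\exp(C\log^2 d)$. These statements form Theorem \ref{thm-main}.

We also extend the necessity of James's criterion to all degrees. If $H^i(\Si_d,\Sp^\lambda)\ne0$, then James's congruence fails for at most $4i$ pairs of consecutive rows of $\lambda$ (Theorem \ref{thm-James}).

We do not compute the individual groups, and we do not find the optimal constants.

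\subsection*{Organization of the paper.}
Section \ref{sec-rec} expresses the groups through the cohomology of unitriangular groups. Section \ref{sec-James} proves the vanishing theorem, and section \ref{sec-main} proves the main theorem. Section \ref{sec-app} gives applications, including integral coefficients and odd heights. An appendix bounds some composition lengths.

\section{Recollections and reductions}\label{sec-rec}

\subsection{Conventions}
We may assume that $\k$ is algebraically closed. We follow \cite{T1} for strict polynomial functors and \cite{J} for algebraic groups. In particular $W_\lambda$ is the Weyl functor. The $r$-th Frobenius kernel of a group $P$ is written $P_{(r)}$. We write $[X]\le[Y]$ if each simple module occurs at least as often in $Y$ as in $X$.

Let $\lambda$ be a partition of $d$, padded with zeros to have $d$ rows. We put
$$E=\k^d\;,\qquad R=1+\lfloor\log_pd\rfloor\;,$$
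so that $p^R>d$. Let $B\subset GL(E)$ be the upper triangular subgroup, and $U$ its unipotent radical.

\subsection{Derived functors as extension groups}
Except in section \ref{subsec-odd}, $n$ is a positive even integer or the symbol $\infty$. We define
$$D^i_n(\lambda;V)=L_{nd-i}S_\lambda(V;n)\;,\qquad D^i_\infty(\lambda;V)=H^i(\Si_d,\Sp^\lambda\otimes V^{\otimes d})\;.$$

For finite $n$, let $K(n)$ be the simplicial vector space corresponding to $\k$ placed in degree $n$. Let $\C_n^d$ be the normalized complex of $S^d(-\otimes K(n))$, graded by codegree. It represents $\Theta^nS^d$ by the main theorem of \cite{T1}. Let $\C^d_\infty$ be the cochain complex of $\Si_d$ with coefficients in $\otimes^d$.

These complexes have no cohomology in negative degrees, and $H^0\C_n^d=\Gamma^d$. For finite $n$ this holds because $\Theta^2S^d=\Gamma^d$, because $H^0\Theta$ is left exact, and because $\Theta$ twists the action of $\Si_d$ on $\otimes^d$ by the sign \cite[Section 3]{T1}.

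The terms of $\C_n^d$ are injective. Moreover $\Hom(W_\lambda,S^d(-\otimes X))=S_\lambda(X)$ and $\Hom(W_\lambda,\otimes^d)=\Sp^\lambda$. Hence
\begin{equation}\label{eq-U}
D^i_n(\lambda;V)\simeq\Ext^i\big(W_\lambda,\C_n^d(-\otimes V)\big)\simeq H^i\big(U,\C_n^d(E\otimes V)\big)_\lambda\;.
\end{equation}
The last term is a weight space of hypercohomology. The second isomorphism follows from \cite[Section 3]{FS} and Kempf's theorem.

\subsection{Splitting off the divided powers}
The sum $\C_n=\bigoplus_d\C_n^d$ is \emph{exponential}. That is, there are natural quasi-isomorphisms
$$\C_n(X\oplus X')\simeq\C_n(X)\otimes\C_n(X')\;.$$
They come from the Eilenberg--Zilber theorem for finite $n$, and from Shapiro's lemma for $n=\infty$. Put $\HH^j=H^j\C_n$. The next lemma extracts what we need from classical computations; compare \cite{CHN,T2}.

\begin{lemma}\label{lm-M}
There is a graded exponential functor $M=\bigoplus_jM^j$ with $M^0=\k$ and $\HH^j\simeq\Gamma\otimes M^j$. The functor $M^j$ has degree at most $3j$, and $\dim M^j(\k)$ is bounded in terms of $j$ and $n$ only.
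\end{lemma}

\begin{proof}
The exponential structure makes $\HH(X)$ a natural bicommutative Hopf algebra, connected for the polynomial degree. The Hopf subalgebra $\HH^0=\Gamma$ is a retract. Put $M=\k\otimes_\Gamma\HH$. The coproduct induces an isomorphism $\HH\simeq\Gamma\otimes M$ \cite{MM}.

It remains to examine the Poincar\'e series of $\HH(\k)$. For finite $n$, the dual of $\HH(\k)$ is $H^*(K(\Z,n);\k)$. This is free graded commutative on admissible classes $P^I\iota$, of polynomial degree $p^r$ when $I$ has length $r$ \cite{Ca,Mi}. By the excess condition, the first operation produces a class of degree at most $pn-\max(1,p-2)$. Each later operation multiplies the degree by at most $p$. So a generator with $r\ge1$ has codegree at least $p^r/3$.

For $n=\infty$, the dual is $\bigoplus_dH_*(\Si_d;\k)$. This is free graded commutative on Dyer--Lashof classes $Q^I[1]$. For $r\ge1$ these have degree at least $p^{r-1}(2p-3)\ge p^r/3$ \cite{CLM}.

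In both cases the generator with $r=0$ accounts for $\Gamma$. Thus $M^j(\k)$ is finite dimensional and lives in polynomial degrees at most $3j$. For $j>0$ it vanishes when $p>3j$, so the bound on its dimension is uniform in $p$.
\end{proof}

By \eqref{eq-U} and the hypercohomology spectral sequence,
\begin{equation}\label{eq-hyper}
\dim D_n^i(\lambda;V)\le\sum_{j\le i}\dim H^{i-j}\big(U,(\Gamma\otimes M^j)(E\otimes V)\big)_\lambda\;.
\end{equation}

\subsection{Frobenius kernels}
We use three standard facts.

\begin{description}
\item[Digits] Let $T(X)\subset\Gamma(X)$ be the subalgebra generated by $X$. It is the truncated polynomial algebra. Filtering by the powers of the ideal generated by $X$ gives $\mathrm{gr}\,\Gamma=T\otimes\Gamma^{(1)}$. So in degrees at most $d$, the functor $\Gamma$ has a filtration with graded object $\bigotimes_{r<R}T^{(r)}$. This is the dual of Doty's filtration \cite{Do}.

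\item[Truncation] If $F$ has degree $d$, restriction is an isomorphism
\begin{equation}\label{eq-trunc}
H^*(U,F(E))_\lambda\simeq H^*(U_{(R)},F(E))_\lambda\;.
\end{equation}
Indeed, in the weight $\lambda$ part of the Hochschild complex of $U$, each matrix coordinate occurs with exponent at most $d<p^R$.

\item[May's spectral sequence] Let $P$ be an algebraic group with Lie algebra $\mathfrak p$. Then
\begin{equation}\label{eq-May}
[H^j(P_{(1)},X)]\le\sum_{b+2e=j}[H^b(\mathfrak p,X)\otimes S^e(\mathfrak p^*)^{(1)}]\;,
\end{equation}
equivariantly for any group acting compatibly on $P$ and $X$ \cite{FP}. For $p=2$, filter May's complex $S(\mathfrak p^*)\otimes X$ by the powers of the ideal generated by the squares.
\end{description}

\section{James's congruence in higher degrees}\label{sec-James}

A pair of integers $(a,b)$ is \emph{James} if $a\equiv-1$ modulo the least power of $p$ which exceeds $b$. By Lucas's theorem, this means that $\binom{a+l}{l}\equiv0 \bmod p$ for $1\le l\le b$. Equivalently, the vector $e_1^{(a)}e_2^{(b)}\in\Gamma(\k^2)$ is fixed by the upper unitriangular group. We call a row $a$ of $\lambda$ \emph{bad} if $(\lambda_a,\lambda_{a+1})$ is not James.

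\begin{theorem}\label{thm-James}
If $D_n^i(\lambda;\k)\ne0$, then $\lambda$ has at most $4i$ bad rows.
\end{theorem}

\begin{proof}
Take $h$ disjoint pairs of rows $\{a,a+1\}$ with $a$ bad. It suffices to show that $h\le 2i$.

Let $Q\supset B$ be the parabolic subgroup whose Levi factor $G$ has these pairs as its blocks of size two, all other blocks having size one. Let $U_Q$ be its unipotent radical. We use \eqref{eq-hyper} and the Hochschild--Serre spectral sequence, after filtering the coefficients so that $U_Q$ acts trivially. We find $t+b+j=i$ such that
$$H^t\big(U\cap G,\;Y\otimes\Gamma(E)\big)_\lambda\ne0$$
for some composition factors $Y'$ of $H^b(U_Q,\k)$ and $Y''$ of $M^j(E)$, with $Y=Y'\otimes Y''$.

The group $U_Q$ has a central series whose quotients are products of vector groups $\Hom(E_y,E_x)$, where the $E_x$ are the blocks. By the K\"unneth formula, at most $2b$ factors of $G$ act nontrivially on $Y'$. Since $M$ is exponential and $M^0=\k$, at most $j$ factors act nontrivially on $Y''$.

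Each remaining bad pair contributes a K\"unneth factor $H^*(\mathbb G_a,\Gamma(\k^2))_{(\lambda_a,\lambda_{a+1})}$, which is zero in degree $0$. Therefore $h\le 2b+j+t\le2i$.
\end{proof}

We now group the equal rows of $\lambda$ into \emph{blocks}, numbered $1,\dots,s$ from the top. We use the following notation.
\begin{itemize}
\item $\delta_r(x)$ is the coefficient of $p^r$ in the base $p$ expansion of the part of block $x$.
\item $m_r$ is the number of blocks whose part is at least $p^r$.
\item $Z_r$ is the set of blocks $x\le m_r$ with $\delta_r(x)\ne p-1$.
\end{itemize}
Thus for $x\notin Z_r$ we have
\begin{equation}\label{eq-digits}
\delta_r(x)=p-1\ \text{ if }x\le m_r\;,\qquad \delta_r(x)=0\ \text{ if }x>m_r\;.
\end{equation}

\begin{corollary}\label{cor-shape}
If $D^i_n(\lambda;\k)\neq0$, then $s\le 2R+4i+1$, and $|Z_r|\le4i+1$ for all $r$.
\end{corollary}

\begin{proof}
Consider the rows with $p^{r}\le\lambda_a<p^{r+1}$. Apart from the last one and the bad ones, they all equal $p^{r+1}-1$. This gives the first bound. If $x<m_r$ and the last row of block $x$ is not bad, then $\delta_r(x)=p-1$. This gives the second.
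\end{proof}

\section{Main theorem}\label{sec-main}

\begin{theorem}\label{thm-main}
Let $i\ge0$, and let $n$ be a positive even integer or $\infty$.
\begin{enumerate}
\item There is a constant $C$, depending only on $i$ and $n$, such that
$$\dim D^i_n(\lambda;\k)\le C\,(1+\log_pd)^i$$
for all primes $p$, all $d\ge1$ and all $\lambda\vdash d$. For each $d\ge p^2$, some $\lambda\vdash d$ satisfies
$$\dim D_n^i(\lambda;\k)\ge\binom{\lfloor\frac12\log_pd\rfloor-1}{i}\;.$$
\item Let $m\ge2$. There are constants $c,C>0$, depending on $i,n,m,p$, such that for all large $d$
$$e^{c\log^2d}\le\max_{\lambda\vdash d}\dim D^i_n(\lambda;\k^m)\le\sum_{\lambda\vdash d}\dim D^i_n(\lambda;\k^m)\le e^{C\log^2d}\;.$$
\end{enumerate}
\end{theorem}

\subsection{The lower bounds}
We build invariant vectors by stacking groups of rows. The stacking rests on the following consequence of Lucas's theorem, for $q$ a power of $p$.

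\begin{itemize}
\item[$(*)$] Suppose that all exponents in the rows of an upper group are $\equiv-1\bmod q$, and that all exponents in the rows of a lower group are $<q$. Then the root subgroups joining the two groups fix the product vector.
\end{itemize}

\subsubsection{The case $V=\k$}
Let $k=\lfloor\frac12\log_pd\rfloor-1$. For $t=k,\dots,1$, from top to bottom, reserve two consecutive rows $a,a+1$. With $q=p^{2t-1}$, put
$$v_t=e_a^{(pq-1)}e_{a+1}^{(2q-1)}\;,\qquad v_t'=e_a^{(pq+q-1)}e_{a+1}^{(q-1)}\;.$$
Both vectors are fixed by the root subgroup $U_t$ of these two rows. Their exponents are $\equiv-1\bmod q$, and smaller than $p^2q$.

The vectors $v_t$ have total degree at most $4p^{2k}\le d$. We complete the degree to $d$ with a vector $v$ on the next rows, with exponents $p-1,\dots,p-1,\rho$, where $0\le \rho<p-1$. Let $\lambda$ be the weight of $v\prod_t v_t$. It is a partition of $d$.

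Let $\xi_t\in H^1(U,\k)$ be the class of the additive character $u\mapsto u_{a,a+1}^{\,q}$. For each $I\subset\{1,\dots,k\}$ with $|I|=i$, the vector $v\prod_{t\in I}v'_t\prod_{t\notin I}v_t$ is $U$-invariant by $(*)$. Multiplying it by $\prod_{t\in I}\xi_t$ gives a class in $H^i(U,\Gamma(E))_\lambda$. By \eqref{eq-U} we obtain a class in $D_n^i(\lambda;\k)$.

To see that these classes are independent, restrict them to $\prod_tU_t$. By the exponential property, the target is a tensor product of hypercohomology groups, and the classes lie in different K\"unneth summands.

Each class is also nonzero. Indeed, the $0$-cochains of $U_t$ with the same weight as $\xi_tv'_t$ are the multiples of the invariant vector $v_t$. So $\xi_tv_t'\neq0$ in $H^1(U_t,\Gamma(\k^2))$, and this group injects into $H^1(U_t,\C_n(\k^2))$. This gives $\binom ki$ independent classes.

\subsubsection{The case $V=\k^m$, $m\ge2$}
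We may take $m=2$, and we write $e_a,f_a$ for the basis of $E\otimes V$. We use the previous construction in the variables $e_a$, with $k=i$. Above it we insert one layer of $N=\lfloor d^{1/3}\rfloor$ rows for each $r$ with $2i+1\le r\le\frac13\log_pd$. Larger values of $r$ are placed higher.

In layer $r$, put $q=p^r$. The vector $\prod_ae_a^{(pq-1)}f_a^{(q-1)}$ is fixed by the unitriangular group of the layer. Hence so is its image under $e_a\mapsto e_a+zf_a$, namely
$$\prod_a\ \sum_{l=0}^{p-1}z^{lq}\,e_a^{(pq-lq-1)}f_a^{(lq+q-1)}\;.$$
The coefficients of $1,z^q,\dots,z^{Nq}$ are linearly independent, and they have the same weight for $GL(E)$. Their exponents are $\equiv-1\bmod q$, and smaller than $pq$.

The layers have total degree at most $4p\,d^{2/3}$, so for large $d$ we can again complete the degree to $d$. Choose one coefficient in each layer and argue as before. We obtain at least $(N+1)^{\lfloor\frac13\log_pd\rfloor-2i}$ independent classes in $D^i_n(\lambda;V)$.

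\subsection{The upper bound for $V=\k$}
Throughout this subsection, constants are independent of $p$, $d$ and $\lambda$. Let $P\supset B$ be the parabolic subgroup defined by the blocks of $\lambda$. Let $G=\prod_{x=1}^sG_x$ be its Levi factor, where $G_x=GL(E_x)$. The Lie algebra of its unipotent radical is $\uu=\bigoplus_{x<y}\Hom(E_y,E_x)$.

\subsubsection{Plan of the proof}
We compute the cohomology of $P_{(R)}$ one base $p$ digit at a time. A digit which contributes in degree $0$ leaves no choice. A digit which contributes in degree $j>0$ leaves $O(s^j)$ choices. The key point is that, in each run of nearby digits of positive degree, the last one leaves only $O(s^{j-1})$ choices. This saving pays for the choice of the position of the run.

\subsubsection{The homology of $\uu$}
The Lie algebra $\uu$ is graded by $\Z^s$, with $\Hom(E_y,E_x)$ in degree $\epsilon_x-\epsilon_y$. We picture a monomial of $\Lambda^b\uu$ as a graph on the set of blocks, with $b$ edges $x<y$. If the monomial has degree $\beta$, then the number of edges crossing the gap after block $x$ is the \emph{flow} $f_x=\beta_1+\dots+\beta_x$.

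\begin{lemma}\label{lm-flow}
Assume that $\beta$ vanishes on an interval $I$ of at least $2b+1$ blocks, and that the flow $f$ along $I$ is prime to $p$. Then $H_b(\uu)_\beta=0$.
\end{lemma}

\begin{proof}
We argue by induction on $b$. For $b=0$ the claim holds because $\beta\ne0$.

Let $\Lambda=(\Lambda^*\uu)_\beta$. For $J\subset I$, let $\Lambda(J)$ be the subcomplex spanned by the monomials which avoid the blocks of $J$. It is a complex of the same kind, with these blocks deleted.

If a monomial meets a block of $I$, then it has an edge starting at that block. So a monomial of degree at most $b$ avoids some block of $I$. Consequently the homology of $\sum_{x\in I}\Lambda(\{x\})$ surjects onto $H_b(\Lambda)$.

Consider the Mayer--Vietoris spectral sequence of this sum. If $|J|=t+1$ with $1\le t\le b$, then $|I\setminus J|\ge2(b-t)+1$. So $H_{b-t}(\Lambda(J))=0$ by induction. Hence $H_b(\Lambda)$ is spanned by the images of the groups $H_b(\Lambda(\{x\}))$.

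We show that these images are zero. Let $\uu'\subset\uu$ be the subalgebra avoiding block $x$, and choose a row $w$ of that block. Define $\theta:\uu'\to\Lambda^2\uu$ on matrix units by
$$\theta(e_{aa'})=e_{aw}\wedge e_{wa'}\ \text{ if }a<w<a'\;,\qquad\theta(e_{aa'})=0\ \text{ otherwise.}$$
This map is equivariant for the matrix units which do not cross $w$. The matrix units which cross $w$ commute with one another and annihilate the image of $\theta$. Thus $\theta$ is a $1$-cocycle.

Extend $\theta$ to an odd derivation $\Lambda^*\uu'\to\Lambda^*\uu$. The cocycle condition implies that $\partial\theta+\theta\partial$ is a derivation. Up to a global sign, it fixes the crossing matrix units and kills the others. So $\partial\theta+\theta\partial$ is $\pm f$ times the inclusion $\Lambda(\{x\})\to\Lambda$, and this inclusion is null-homotopic.
\end{proof}

\begin{corollary}\label{cor-cluster}
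Assume that $H^b(\uu)_{-\beta}\ne0$. Then the $2b$ endpoints of any graph of degree $\beta$ with $b$ edges fall into at most $b$ clusters, each of diameter at most $2b(2b+1)$.
\end{corollary}

\begin{proof}
It suffices to show that each endpoint is within distance $2b+1$ of another one, counting repetitions. Suppose that $x$ is not. The flows on the two sides of $x$ differ by one, so one of them is prime to $p$. This flow is nonzero, so there is another endpoint on that side. The interval between them contradicts Lemma \ref{lm-flow}.
\end{proof}

\subsubsection{One digit}
Call a module \emph{$c$-small} if each of its weights $\nu$ satisfies $\sum|\nu_a|\le c$. A simple $P$-module has the form $Y=\bigotimes_xY_x$, with $Y_x$ a simple $G_x$-module. Its \emph{support} is the set of blocks $x$ with $Y_x$ nontrivial. If $Y$ is $c$-small, then $|\supp Y|\le c$. Also, each $Y_x$ is then a composition factor of a tensor product of at most $c$ copies of $E_x$ and $E_x^*$.

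We view $\delta_r$ as a character of $P$, so that $\lambda=\sum_{r<R}p^r\delta_r$. We define $P$-modules
$$\K^j_r(Y)=H^j\big(P_{(1)},\,Y\otimes T(E)\otimes\k_{-\delta_r}\big)^{(-1)}\;.$$

\begin{lemma}\label{lm-zero}
Let $Y$ be simple and $c$-small. Then $Y'=\K^0_r(Y)$ is zero, or it is simple and $c$-small. In the second case, $Y_x\simeq (Y_x')^{(1)}$ for all $x$ outside the set
$$Z_r^+=Z_r\cup\{x\;:\;|x-m_r|\le|Z_r|+c+1\}\;.$$
\end{lemma}

\begin{proof}
The weight spaces of $T(E)$ are lines. By inspection of monomials, $T(E)^\uu$ is a direct sum of modules
$$\textstyle\bigotimes_{x<z}(\det E_x)^{p-1}\otimes T^t(E_z)\;.$$
These are simple. Their highest weights are distinct, and have the form $(p-1,\dots,p-1,\rho,0,\dots,0)$ with $0\le\rho<p$. So they are simple and pairwise non-isomorphic over $G_{(1)}$.

By Steinberg's tensor product theorem, $Y^*\otimes\k_{\delta_r}$ is the tensor product of a module which is simple over $G_{(1)}$ and of the Frobenius twist of a simple module. Hence at most one of the summands above contributes to $Y'$, and $Y'$ is zero or simple.

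A weight $\nu'$ of $Y'$ satisfies $|p\nu'_a|\le|\nu_a|+p-1$ for some weight $\nu$ of $Y$ and all $a$. Thus $|\nu'_a|\le|\nu_a|$, and $Y'$ is $c$-small.

Suppose that the summand indexed by $(z,t)$ contributes. Let $x$ be a block strictly between $z$ and $m_r$. If $x\notin Z_r\cup\supp Y$, then by \eqref{eq-digits} the coefficient module at $x$ is $\det^{\pm(p-1)}$, which has no invariants under $(G_x)_{(1)}$. This is impossible, so $|z-m_r|\le|Z_r|+c+1$.

For $x\notin Z_r^+$ the powers of the determinant therefore cancel. So $(Y'_x)^{(1)}$ is a nonzero submodule of the simple module $Y_x$.
\end{proof}

\begin{lemma}\label{lm-step}
Let $j\ge1$, and let $Y$ be simple and $c$-small. There is a constant $C=C(c,j)$ with the following properties.
\begin{enumerate}
\item[(a)] The module $\K^j_r(Y)$ has at most $Cs^j$ composition factors, and they are $C$-small.
\item[(b)] If $Z\supset Z_r\cup\supp Y$, then at most $C(1+|Z|)s^{j-1}$ of them are supported in $Z$.
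\end{enumerate}
\end{lemma}

\begin{proof}
Filter $T(E)$ so that the unipotent radical of $P$ acts trivially on the quotients. Then apply the Hochschild--Serre spectral sequence, the inequality \eqref{eq-May} for $\uu$, and the K\"unneth formula. We find that $[\K^j_r(Y)^{(1)}]$ is at most the sum of the classes of the modules
\begin{equation}\label{eq-term}
\bigotimes_xH^{h_x}\big((G_x)_{(1)},\;X_x\otimes Y_x\otimes T(E_x)\otimes{\det}^{-\delta_r(x)}\big)\;.
\end{equation}
Here $b+2e+\sum h_x=j$, and $X=\bigotimes X_x$ runs over the composition factors of $H^b(\uu)\otimes S^e(\uu^*)^{(1)}$.

Each $X$ comes from a graph with $b$ ordinary edges and $e$ twisted edges. The ordinary edges satisfy the conclusion of Corollary \ref{cor-cluster}. By Lemma \ref{lm-length}, each graph gives boundedly many $X$.

We mark one block in each cluster of ordinary endpoints, both ends of each twisted edge, and each block with $h_x>0$. There are at most $b+2e+\sum h_x=j$ marks. They determine the graph and the $h_x$ up to boundedly many possibilities. So there are $O(s^j)$ terms \eqref{eq-term}.

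If $h_x=0$ and $X_x$, $Y_x$ are trivial, the factor at $x$ is trivial or zero. The other blocks are bounded in number. At each of them we apply \eqref{eq-May} for $G_x$, and then Lemma \ref{lm-length}. It follows that each term \eqref{eq-term} has bounded length, and that its untwisted composition factors are $C$-small. This proves (a).

For (b), consider a term having a composition factor supported in $Z$. At every block $x\notin Z$, the module $X_x\otimes T(E_x)\otimes\det^{-\delta_r(x)}$ must contain the weight zero for the centre of $G_x$. We distinguish three cases.

\emph{Some $h_x\ge2$.} Then there are at most $j-1$ marks.

\emph{The graph is not empty.} Let $x<y$ be its first and last endpoints, and suppose that neither lies in $Z$. The centre of $G_x$ has negative weight on $X_x$, which forces $\delta_r(x)\ne p-1$. The centre of $G_y$ has positive weight on $X_y$, which forces $\delta_r(y)\ne0$. By \eqref{eq-digits} we get $y\le m_r<x$, which is absurd. So one of the marks is at bounded distance from $Z$.

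\emph{The graph is empty and some $h_x=1$.} Suppose that $x\notin Z$. Then $\delta_r(x)\in\{0,p-1\}$, so the part of central weight zero of $T(E_x)\otimes\det^{-\delta_r(x)}$ is the trivial module. But $H^1((G_x)_{(1)},\k)=0$, because $\mathfrak{gl}(E_x)$ is spanned by commutators and $p$-th powers. So the mark $x$ lies in $Z$.

In every case there are $O((1+|Z|)s^{j-1})$ choices for the marks.
\end{proof}

\subsubsection{End of the proof}
We may assume that $D_n^i(\lambda;\k)\ne0$. By Corollary \ref{cor-shape}, $s=O(R)$ and the sets $Z_r$ have bounded size. By \eqref{eq-hyper} it suffices to bound $\dim H^{i-j}(U,F(E))_\lambda$ for each $j\le i$, where $F$ is the degree $d$ part of $\Gamma\otimes M^j$.

By Kempf's theorem this group equals $H^{i-j}(P,F(E)\otimes\k_{-\lambda})$. By \eqref{eq-trunc} it injects into the $P$-invariants of $H^{i-j}(P_{(R)},F(E)\otimes\k_{-\lambda})$. Its dimension is therefore at most the multiplicity of $\k$ in
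$$H^{i-j}\Big(P_{(R)},\;M^j(E)\otimes\bigotimes_{r<R}\big(T(E)\otimes\k_{-\delta_r}\big)^{(r)}\Big)\;.$$

Apply the Hochschild--Serre spectral sequence $R$ times. This multiplicity is at most the number of \emph{paths}, counted with multiplicities. A path consists of integers $j_0+\dots+j_{R-1}=i-j$ and simple modules $Y^0,\dots,Y^R$ such that:
\begin{itemize}
\item $Y^0$ is a composition factor of $M^j(E)$;
\item $Y^{r+1}$ is a composition factor of $\K_r^{j_r}(Y^r)$;
\item $Y^R=\k$.
\end{itemize}

By Lemma \ref{lm-M}, $M^j(E)$ is the sum of $O(s^j)$ modules $\bigotimes_xM^{l_x}(E_x)$, and the functors $M^{l}$ with $l\le j$ have bounded length. So there are $O(s^j)$ choices for $Y^0$, and it is $3j$-small. At most $i$ of the $j_r$ are positive. By Lemmas \ref{lm-zero} and \ref{lm-step}(a), all the $Y^r$ are therefore $c$-small, for a constant $c$. Fix $g$ with $2^g>c$.

Call $r$ \emph{terminal} if $j_r>0$ and $j_{r'}=0$ for all $r'<R$ with $r<r'\le r+g$. Let $r$ be terminal, and let $x$ lie outside the sets $Z^+_{r'}$ for all these $r'$. By Lemma \ref{lm-zero}, $Y^{r+1}_x$ is a $g$-fold Frobenius twist, or a twist of $Y^R_x=\k$. Since it is $c$-small, it is trivial.

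So $Y^{r+1}$ is supported in a set of bounded size which depends only on $\lambda$ and $r$. By Lemma \ref{lm-step}(b), once $Y^r$ is chosen there are only $O(s^{j_r-1})$ choices for $Y^{r+1}$.

Each $r$ with $j_r>0$ is within distance $ig$ of a terminal index. Hence there are $O(R^t)$ sequences $(j_r)$ with $t$ terminal indices. Each of them carries $O(s^{i-t})$ paths, because the steps with $j_r=0$ leave no choice. The total is $O(\sum_{t\le i}R^ts^{i-t})=O(R^i)$. This proves the upper bound in Theorem \ref{thm-main}(1). \qed

\subsection{The upper bound for $V=\k^m$}
Constants may now depend on $p$ and $m$. Let $\nn$ be the Lie algebra of strictly upper triangular $N\times N$ matrices. The module $T(\k^N\otimes V)$ has dimension $p^{Nm}$, but its cohomology is much smaller.

\begin{proposition}\label{prop-poly}
For fixed $j$, the dimension of $H^j(\nn,T(\k^N\otimes V))$ is bounded by a polynomial in $N$.
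\end{proposition}

The proof uses Noetherianity for the category $\mathrm{OI}$ of finite ordered sets and increasing injections. Putman, Sam and Snowden \cite{PSS} used this category in a similar way for the homology of unitriangular groups. We combine it with the minor relations on varieties of complexes \cite{DS}, and with the usual lattice path description of determinantal initial ideals \cite{St}.

\begin{proof}
{\bf Step 1. Reduction to Koszul homology.}
Write $T=T(\k^N\otimes V)=\k[x_{ac}]/(x_{ac}^p)$, where $1\le a\le N$ and $1\le c\le m$. The matrix unit $e_{ab}$ acts as $\sum_cx_{ac}\partial_{bc}$.

The algebra $\mathrm{End}_\k(T)$ has a basis of monomials $x^\alpha\partial^\beta$ with all exponents $<p$. Filtered by total degree, it has graded algebra
$$A_N=\k[x_{ac},y_{ac}]/(x_{ac}^p,y_{ac}^p)\;.$$
Under left multiplication, $\mathrm{End}_\k(T)$ is a sum of $p^{Nm}$ copies of the $\nn$-module $T$. Its Chevalley--Eilenberg complex is filtered. The graded complex is the Koszul cochain complex of $A_N$ on the elements
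$$\mu_{ab}=\textstyle\sum_cx_{ac}y_{bc}\qquad(a<b)\;.$$
Since $A_N$ is a Frobenius algebra, Koszul cohomology is dual to Koszul homology. Hence
$$p^{Nm}\dim H^j(\nn,T)\le\dim H_j(\mu;A_N)\;.$$

{\bf Step 2. The number of generators.}
As $N$ varies, the Koszul chain complexes form a complex of $\mathrm{OI}$-modules over the polynomial $\mathrm{OI}$-algebra with $2m$ variables in each row. The term of degree $j$ is finitely generated.

By the theorem of Nagel and R\"omer \cite[Theorem 6.15]{NR}, submodules of finitely generated modules over this $\mathrm{OI}$-algebra are finitely generated. So $H_j(\mu;A_N)$ is generated over $A_N/(\mu)$ by polynomially many elements. It remains to prove that
\begin{equation}\label{eq-HK}
\dim A_N/(\mu)\le CN^Cp^{Nm}\;.
\end{equation}

{\bf Step 3. Relations.}
Let $k+l=m+1$ with $k,l\ge1$, and take rows $a_1<\dots<a_k<b_1<\dots<b_l$. Regard $x_a$ as a vector and $y_b$ as a covector. Modulo $(\mu)$, the contraction of $\omega=x_{a_1}\wedge\dots\wedge x_{a_k}$ with each $y_{b_t}$ is zero.

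For degree reasons, $\omega\wedge\eta=0$ for every $\eta\in\Lambda^lV$. Contracting this equality with all the $y_{b_t}$ gives
$$\omega\cdot\langle y_{b_1}\wedge\dots\wedge y_{b_l},\eta\rangle=0\;.$$
So $(\mu)$ contains the product of any maximal minor of $(x_{a_tc})$ with any maximal minor of $(y_{b_tc})$.

Call a set of positions $(a,c)$ a \emph{chain} if it is strictly increasing in both coordinates. Take a monomial order in which the leading term of a minor is its diagonal term. Then $A_N/(\mu)$ is spanned by the monomials with exponents $<p$ whose support has the following property: no $x$-chain of length $k$ lies entirely above a $y$-chain of length $m+1-k$, for $1\le k\le m$.

{\bf Step 4. Counting monomials.}
Given such a monomial, let $I_k$ be the interval of rows $a$ for which the longest $x$-chain in the rows $\le a$ has length $k$, for $0\le k\le m$. Within $I_k$, the $x$-support has no chain longer than $k$. Outside the first row of $I_k$, the $y$-support within $I_k$ has no chain longer than $m-k$.

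A set with no chain longer than $k$ is a union of $k$ antichains. An antichain of $I_k\times\{1,\dots,m\}$ lies in a monotone lattice path with $|I_k|+m-1$ cells. There are polynomially many choices for the intervals and the paths. So the support lies in one of polynomially many sets of at most $Nm+C$ variables. This proves \eqref{eq-HK}.
\end{proof}

We can now finish the proof of Theorem \ref{thm-main}(2). By Proposition \ref{prop-poly} and \eqref{eq-May},
$$\dim H^j(U_{(1)},T(E\otimes V))\le Cd^C\qquad\text{for }j\le i\;.$$
By Lemma \ref{lm-M}, we also have $\dim M^j(E\otimes V)\le Cd^C$.

Combine \eqref{eq-hyper}, \eqref{eq-trunc} and the filtration of $\Gamma$ by digits. Apply the Hochschild--Serre spectral sequence $R$ times, filtering each intermediate $U$-module by trivial modules. We obtain
$$\sum_\lambda\dim D^i_n(\lambda;V)\le\sum_{j+j_0+\dots+j_{R-1}=i}\dim M^j(E\otimes V)\prod_{r<R}\dim H^{j_r}\big(U_{(1)},T(E\otimes V)\big)\;.$$
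The right hand side is at most $(R+1)^i(Cd^C)^{R+1}=e^{O(\log^2d)}$. \qed

\section{Applications}\label{sec-app}

\subsection{Symmetric groups and Young subgroups}
The case $n=\infty$ of Theorem \ref{thm-main}(1) is the estimate stated in the introduction. Here are further consequences.

\begin{corollary}
Fix $i\ge0$.
\begin{enumerate}
\item Let $\varepsilon>0$. The dimensions of the groups $H^i(\Si_d,\Sp^\lambda)$ are bounded uniformly over all $d$, all $\lambda\vdash d$ and all characteristics $p\ge d^\varepsilon$.
\item For fixed $p$, at most $e^{O(\log^2d)}$ partitions of $d$ satisfy $H^i(\Si_d,\Sp^\lambda)\ne0$.
\item Fix $p$ and $m\ge2$. Let $\lambda$ run over the partitions of $d$, and $\Si_\mu$ over the Young subgroups with at most $m$ factors. Then the maximum of $\log\dim H^i(\Si_\mu,\Sp^\lambda)$ has exact order $\log^2d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (1) follows from Theorem \ref{thm-main}(1). For the other two, Shapiro's lemma gives
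$$D^i_\infty(\lambda;\k^m)=\textstyle\bigoplus_\mu H^i(\Si_\mu,\Sp^\lambda)\;.$$
The sum has at most $(d+1)^m$ terms, and one of them is $H^i(\Si_d,\Sp^\lambda)$. Now apply Theorem \ref{thm-main}(2).
\end{proof}

\subsection{Integral derived functors}

\begin{corollary}
Let $n$ be even and $i\ge2$. The largest minimal number of generators of the finite abelian groups $L_{nd-i}S_\lambda(\Z;n)$, for $\lambda\vdash d$, has exact order $(\log d)^{i-1}$. The same is true of the largest $p$-rank, for each fixed prime $p$, and of the groups $H^i(\Si_d,\Sp^\lambda_\Z)$.
\end{corollary}

\begin{proof}
Let $g_i$ be the $p$-rank of the group in question. For $i\ge1$ this group is finite, since it vanishes rationally. Put $d_i=\dim D_n^i(\lambda;\k)$. The universal coefficient theorem gives $d_i=g_i+g_{i+1}$ for $i\ge1$, and $d_0\ge g_1$. Hence
$$d_{i-1}-d_{i-2}\le g_i\le d_{i-1}\;.$$
Apply Theorem \ref{thm-main}(1), whose upper bound is uniform in $p$.
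\end{proof}

\subsection{Odd heights}\label{subsec-odd}
Let $n\ge3$ be odd. Formula \eqref{eq-U} and the proof of Lemma \ref{lm-M} remain valid, with $\HH^0$ in place of $\Gamma$. If $p=2$, then $\HH^0=\Gamma$, so Theorems \ref{thm-James} and \ref{thm-main} hold without change. If $p$ is odd, then $\HH^0=\Lambda$, and the growth is smaller.

\begin{proposition}
Let $p$ and $n$ be odd. For fixed $i$ and $m$, we have $\dim L_{nd-i}S_\lambda(\k^m;n)=O(d^{m(m-1)/2})$, uniformly in $\lambda\vdash d$.
\end{proposition}

\begin{proof}
Let $V=\k^m$. Resolve each $M^j(-\otimes V)$ with $j\le i$ by finite sums of injectives $S^\mu$. These resolutions do not depend on $d$.

The functors $\Lambda(-\otimes V)\otimes S^\mu$ have Schur filtrations, so they are acyclic for $\Hom(W_\lambda,-)$. By the Cauchy and Pieri rules, the multiplicity of $S_\lambda$ is a sum of boundedly many numbers $\dim S_{\nu'}(V)$ with $\nu\subset\lambda$. Each is $O(d^{m(m-1)/2})$ by Weyl's dimension formula.
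\end{proof}

\section{Appendix: bounds on composition lengths}

For fixed $p$, the next lemma also follows from periodicity results for decomposition numbers \cite{Ha}. We give a proof because we need uniformity in $p$.

\begin{lemma}\label{lm-perm}
The length of the $\k\Si_N$-module $(\k^N)^{\otimes c}$ is bounded in terms of $c$ only.
\end{lemma}

\begin{proof}
This module is a sum of boundedly many permutation modules $M^{(N-e,1^e)}$ with $e\le c$. Up to the sign representation, $M^{(N-e,1^e)}$ is the multilinear part of the functor $\Lambda^{N-e}\otimes(\otimes^e)$. Taking multilinear parts is exact, and it sends simple functors to simple modules or to zero \cite[Chapter 6]{Gr}. So it suffices to bound the length of this functor.

Let $\pi$ be the set of partitions of $N$ with at least $N-c$ nonzero parts. It is a lower set for the dominance order, and its size is bounded. The functors whose composition factors are indexed by $\pi$ form a highest weight category.

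For $\nu\in\pi$, the tilting functor $\Lambda^{\nu'}$ has Weyl and Schur filtrations of bounded length, by Pieri's rule. It contains $W_\nu$, and the quotient has a Weyl filtration. Hence $\Hom(W_\mu,W_\nu)$ has bounded dimension for $\mu,\nu\in\pi$. So does $\Ext^1(W_\mu,W_\nu)$, which is a quotient of $\Hom(W_\mu,\Lambda^{\nu'}/W_\nu)$.

Starting from $W_\mu$, at most $|\pi|$ universal extensions by Weyl functors produce a projective object of this category mapping onto $W_\mu$. Its Weyl filtration has bounded length. By Brauer--Humphreys reciprocity, the functors $S_\nu$ with $\nu\in\pi$ have bounded length. Hence so do the functors $\Lambda^{\nu'}$, which include $\Lambda^{N-e}\otimes(\otimes^e)$.
\end{proof}

\begin{lemma}\label{lm-length}
Let $X$ be a tensor product of at most $c$ modules taken among $\k^N$, its dual, and their first Frobenius twists. Let $0\le\delta<p$. The following numbers are bounded in terms of $c$ only:
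\begin{enumerate}
\item the length of the $GL_N$-module $X$;
\item the number of composition factors of $X\otimes T(\k^N)\otimes\det^{-\delta}$ which have the form $Y^{(1)}$.
\end{enumerate}
Moreover, all these modules $Y$ are $c$-small.
\end{lemma}

\begin{proof}
For (1), restrict to $\Si_N$ and apply Lemma \ref{lm-perm}.

For (2), let $p\nu$ be a weight of $X\otimes T(\k^N)\otimes\det^{-\delta}$, arising from a basis vector of $X$. Suppose that $c_a$ tensor factors of this vector involve the coordinate $a$. Then $|p\nu_a|\le pc_a+p-1$, so $|\nu_a|\le c_a$. Thus $\sum|\nu_a|\le c$, and there are boundedly many dominant $\nu$.

Fix such a $\nu$, and let $\Si$ be the group which permutes its zero coordinates. The number of composition factors of highest weight $p\nu$ is at most the length of the weight space of weight $p\nu$, as a $\Si$-module.

The weight spaces of $T(\k^N)$ are lines spanned by monomials. So, up to a power of the sign representation, this weight space is the permutation module on a $\Si$-stable subset of the standard basis of $X$. It is therefore a summand of the restriction of $X$ to $\Si$. Since $\Si$ fixes at most $c$ coordinates, Lemma \ref{lm-perm} bounds its length.
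\end{proof}

\end{document}
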